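# A second-order theory for a nonstandard empirical likelihood for time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expansive block empirical likelihood (EBEL) of Nordman, Bunzel and Lahiri sets confidence regions for the mean of a time series without a block length. How fast its coverage approaches the nominal level was left open. We determine the leading term of the coverage error, in every dimension and for a broad class of nonlinear, non-Gaussian series. This term is $n^{-1/2}$ times two factors. One is a strictly positive, distribution-free function of the critical value. The other is a single constant of the process, which compares the convex hull of its partial sums with that of Brownian motion. For independent data the constant is positive, so EBEL is asymptotically less accurate than ordinary empirical likelihood. Estimating the constant yields a calibration whose error has smaller polynomial order.

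*Keywords:* Brownian motion, coverage error, corrected diffusion approximation, weak dependence.

## 1. Introduction

Empirical likelihood (EL), due to Owen [15], gives likelihood ratio confidence regions without a parametric model. For independent, identically distributed (i.i.d.) data its coverage error is $O(n^{-1})$ under moment and smoothness conditions [6]. Kitamura [13] adapted EL to time series through blocks of a chosen length. Nordman, Bunzel and Lahiri [14] removed that choice by using all initial stretches of the series as blocks. Their main theorem gives the resulting EBEL statistic a distribution-free limit, with no rate.

They anticipated better coverage rates than for standard blockwise EL. Their reason was an analogy with fixed-$b$ inference, whose error is $O(n^{-1}\log n)$ in Gaussian location models [9]. The closest later study, by Zhang and Shao [19], points the other way. Their simulations show that the convex hull constraint can hold EBEL coverage far below the nominal level, and they propose a penalized statistic. We know of no earlier rate for EBEL.

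This paper proves that, at a critical value $x$,
$$\text{coverage}=F_d(x)-\rho H_d(x)\,n^{-1/2}+O(n^{-1/2-\gamma}),\qquad\gamma>0.$$
Here $F_d$ is the limit law of [14], $H_d>0$ does not depend on the process, and $\rho$ depends on nothing else. The reason for the slow term is that, in the limit, the optimal EL weights can have atoms at extreme points of the path. Discrete partial sums miss Brownian extremes by an amount of order $n^{-1/2}$. For maxima of real random walks, such an effect is known from Siegmund [16] and Asmussen, Glynn and Pitman [1]. Here it must be extracted from a nonsmooth functional of dependent vector data.

Section 2 states the results and a corrected calibration. Section 3 compares them with published simulations, Section 4 concludes, and Section 5 contains the proofs.

We first recall the method. Let $\{X_t\}$ be stationary in $\mathbb R^d$ with mean $\mu_0$, let $w$ be a weight function, and put
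$$R_n(\mu)=\sup\Big\{\prod_{i=1}^n np_i:\ p_i\ge0,\ \sum_ip_i=1,\ \sum_i p_iw(i/n)\sum_{j\le i}(X_j-\mu)=0\Big\}.$$
Write $\ell_n(\mu)=-n^{-1}\log R_n(\mu)$, and let $B$ be standard Brownian motion in $\mathbb R^d$. Theorem 2(ii) of [14] states that $\ell_n(\mu_0)$ converges in law to
$$\max\Big\{\int_0^1\log(1+a\cdot wB)\,dt:\ 1+a\cdot wB\ge0\text{ on }[0,1]\Big\}.\tag{1}$$
The distribution function of (1) is $F_d$.

## 2. Coverage of expansive block empirical likelihood

### 2.1. Mean inference

We study the confidence region as a random convex set. Fix $x>0$. For a probability measure $Q$ on $[0,1]$ whose absolutely continuous part has density $q$, let $\mathcal I(Q)=-\int_0^1\log q\,dt$ and $D_Q=\int tw(t)\,dQ$. Define
$$\mathcal Q=\{Q:\mathcal I(Q)\le x\},\qquad \mathcal M=\{wQ/D_Q:Q\in\mathcal Q\},\qquad \mathcal C(f)=\overline{\Big\{\int f\,d\nu:\nu\in\mathcal M\Big\}}.$$
The set $\mathcal C(B)$ is the limit of the rescaled EBEL region.

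Let $\Sigma=\sum_j\operatorname{Cov}(X_0,X_j)$, $S_k=\Sigma^{-1/2}\sum_{t=1}^k(X_t-\mu_0)$ and $W_n(t)=n^{-1/2}S_{\lceil nt\rceil}$. The supremum norm on $[0,1]$ is $\|\cdot\|$.

**Assumptions.**

- **(A.1)** $w$ is continuous, nonnegative, and positive on some interval $(0,t_*)$.
- **(A.2)** $\Sigma$ is positive definite and the functional central limit theorem $W_n\Rightarrow B$ holds.
- **(A.3)** $X_t$ has all moments and is a fixed function of $(\varepsilon_t,\varepsilon_{t-1},\ldots)$ for i.i.d. $\varepsilon_t$. With $X_t^{(m)}=E(X_t\mid\varepsilon_t,\ldots,\varepsilon_{t-m+1})$, the error $E|X_0-X_0^{(m)}|^2$ decays geometrically in $m$.
- **(A.4)** $\varepsilon_t=(U_t,N_t)$, where $N_t$ is standard normal in $\mathbb R^d$ and independent of $U_t$. For all $q$, $s$ and $|y|\le1$, adding $y$ to $N_s$ changes $X_0$ by at most $C_q|y|$ in $L^q$. The matrix $\Upsilon=\sum_{j\ge0}\operatorname{Cov}(X_0,N_{-j})$ is nonsingular.

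The first two are the assumptions of [14]. Assumption (A.4) plays the role of Cramér's condition and does not require Gaussian data. An innovation whose density is bounded below on a cube is a mixture with a uniform component, and that component is a Lipschitz function of $N_t$. Thus (A.3)–(A.4) cover causal vector ARMA series with $\Sigma$ nonsingular whose innovations have such a density and all moments. They also cover $X_t=r(X_{t-1})+e_t$ for a nondecreasing contraction $r$ and innovations of the same kind.

### 2.2. Main distributional results

The first result adds a rate to the limit theorem under its original assumptions. Let $\pi_n$ be the infimum of the $y$ for which some coupling has $P(\|W_n-B\|>y)\le y$. Let $\omega_n=n^{-1}+\sup_{|s-t|\le1/n}|w(s)-w(t)|$. Both tend to zero.

**Theorem 1.** *Under (A.1)–(A.2), $F_d$ is continuous on $(0,\infty)$. For each $x_1<\infty$ and all large $n$,*
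$$\sup_{0<x\le x_1}|P(\ell_n(\mu_0)\le x)-F_d(x)|\le C(\pi_n+\omega_n|\log\omega_n|).$$
*Under (A.3), $\pi_n=O(n^{-1/2+\epsilon})$ for every $\epsilon>0$.*

The expansion involves two quantities. Let $v$ be uniform on the unit sphere and independent of everything else, and put
$$\rho_n=\sqrt{2n/\pi}-E\max_{0\le k\le n}v\cdot S_k.\tag{2}$$
Then $2\rho_n$ is the difference between the expected mean widths of the Brownian and partial sum hulls at time $n$.

Next let $B^\circ(t)=B(t)-tB(1)$, and let $\sigma$ denote surface measure (counting measure if $d=1$). Lemma 3 below shows that, almost surely, $\sigma$-almost every $z\in\partial\mathcal C(B^\circ)$ equals $\int B^\circ d\nu$ for exactly one $\nu\in\mathcal M$. Write $A(z)$ for the total mass of the atoms of this $\nu$. With $\varphi_d$ the standard normal density, put
$$H_d(x)=E\int_{\partial\mathcal C(B^\circ)}A(z)\varphi_d(z)\,\sigma(dz).$$

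**Theorem 2.** *Assume (A.1)–(A.4), let $w$ be Lipschitz, and let $0<x_0<x_1<\infty$. There are $\rho\in\mathbb R$ and $\gamma>0$ such that:*

*(i) $\rho_n=\rho+O(n^{-\gamma})$;*

*(ii) uniformly for $x\in[x_0,x_1]$,*
$$P(\ell_n(\mu_0)\le x)=F_d(x)-\rho H_d(x)\,n^{-1/2}+O(n^{-1/2-\gamma});$$

*(iii) $H_d$ is continuous and strictly positive on $(0,\infty)$.*

Hence the coverage error has exact order $n^{-1/2}$ if and only if $\rho\ne0$. No Lipschitz weight function can remove it.

**Corollary 1.** *If in addition the $X_t$ are i.i.d., then $\rho>0$. For i.i.d. normal data, $\rho=-\zeta(1/2)/\sqrt{2\pi}\approx0.5826$ in every dimension.*

For such data EBEL eventually undercovers at each fixed level, and it converges more slowly than blockwise EL with block length one.

**Remark 1.** For exactly identified estimating functions $G(X_t;\vartheta)$, as in Remark 1 of [14], the statistic at $\vartheta_0$ is the mean statistic of the series $G(X_t;\vartheta_0)$. Both theorems apply whenever that series satisfies the assumptions.

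### 2.3. A corrected calibration

Only one scalar needs to be estimated. Let $\hat\Sigma$ be the sum of the sample autocovariances with lags $|j|\le\log^2n$, and let $k=\lfloor n^{1/4}\rfloor$. Define $\hat\rho$ by formula (2) for $\rho_k$, with $(\bar X,\hat\Sigma)$ in place of $(\mu_0,\Sigma)$. The expectation over the data is replaced by the average over the $\lfloor n/k\rfloor$ disjoint stretches of length $k$. Set $\hat\rho=0$ if $\hat\Sigma$ is not positive definite.

**Corollary 2.** *Under the assumptions of Theorem 2, suppose $F_d(x_0)<1-\alpha<F_d(x_1)$. Let $\hat x$ be the least $x\in[x_0,x_1]$ with $F_d(x)-\hat\rho H_d(x)n^{-1/2}\ge1-\alpha$, or $x_1$ if there is none. Then, for some $\gamma>0$,*
$$P(\ell_n(\mu_0)\le\hat x)=1-\alpha+O(n^{-1/2-\gamma}).$$

## 3. Numerical studies

Theorem 2 makes two predictions that can be compared with Table 2 of [14]. First, $\sqrt n\,(0.90-\text{coverage})$ should stabilize as $n$ grows. Second, changing $w$ should multiply this quantity by a factor that does not depend on the process.

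The table below rescales the published forward-block coverages for the five processes with pronounced undercoverage. Monte Carlo standard errors on this scale lie between 0.1 and 0.3. For the other five processes, the errors at $n=1000$ cannot be told from simulation noise.

| Process | $w=1$; $n=250,500,1000$ | $w=t$; $n=250,500,1000$ | Ratio of sums |
|---|---|---|---|
| AR(1): 0.9 | 3.64, 3.71, 3.98 | 3.08, 2.91, 3.13 | 0.80 |
| ARMA(1,1): 0.7, −0.5 | 1.66, 1.79, 1.58 | 1.30, 1.21, 0.95 | 0.69 |
| ARMA(2,2): 0.3, 0.3, −0.3, −0.1 | 1.85, 1.90, 1.77 | 1.42, 1.43, 1.45 | 0.78 |
| ARMA(2,2): 0.5, 0.3, 0.3, −0.9 | 1.39, 1.30, 1.45 | 0.96, 0.89, 1.20 | 0.74 |
| MA(2): 0.1, 2 | 1.08, 1.21, 1.20 | 0.79, 0.89, 0.89 | 0.74 |

The figures are consistent with both predictions.

## 4. Conclusions

The analogy between EBEL and fixed-$b$ inference does not extend to coverage rates. Symmetry cancels the smooth part of the $n^{-1/2}$ term, as is usual for two-sided regions. It does not cancel the contribution of the extreme points of the path. That contribution depends on the process through one number, which can be estimated.

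We have not optimized $\gamma$ or the moment assumptions, and $\rho$ may vanish for particular dependent series. Smooth function parameters and forward/backward blocks are not treated here.

## 5. Proofs of main results

By affine invariance, take $\mu_0=0$ and $\Sigma=I$. Positive constants $C,c$ may change from line to line. Integrals without a stated measure are Lebesgue integrals.

### 5.1. The region as a convex set

Jensen's inequality on a Borel set $E$ and on its complement gives
$$Q(E)\ge\exp\{-(x+\log2)/|E|\},\qquad Q\in\mathcal Q.\tag{3}$$
So $D_Q\ge1/C$, and each $\nu\in\mathcal M$ has mass at most $C$ and $\int t\,d\nu=1$. Relative entropy is convex and lower semicontinuous, so $\mathcal Q$ and $\mathcal M$ are convex and weakly compact. With $d_H$ the Hausdorff distance,
$$d_H(\mathcal C(f),\mathcal C(\tilde f))\le C\|f-\tilde f\|,\qquad \mathcal C(f+tz)=\mathcal C(f)+z.\tag{4}$$

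Let $\mathcal C_n=\{z:\ell_n(n^{-1/2}z)\le x\}$. This set is given by the formula for $\mathcal C(W_n)$ with $t$ and $w(t)$ evaluated at $\lceil nt\rceil/n$. To see this, take $p_i$ proportional to $Q((i-1)/n,i/n]$ and use Jensen's inequality; conversely, spread $p_i$ uniformly over that interval. Hence, for large $n$,
$$d_H(\mathcal C_n,\mathcal C(W_n))\le C\omega_n\|W_n\|.\tag{5}$$
We also use the following bound, valid for every convex $\mathcal C\subset\mathbb R^d$ [3, Section 3]:
$$P\{\operatorname{dist}(B(1),\partial\mathcal C)\le y\}\le Cy.\tag{6}$$

For bounded real $g$, let $\Psi(g)=\sup_{Q\in\mathcal Q}\int g\,dQ$. The next duality is known [7, 17], and we include its short proof.

**Lemma 1.** *For $u\ge\sup g$, we have $\Psi(g)\le u-\exp\{-x+\int\log(u-g)\}$. If $g$ is continuous, equality holds for some such $u$.*

*Proof.* Write $E_u$ for the exponential. Jensen's inequality gives
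$$\int(u-g)\,dQ\ge\int(u-g)q\ge\exp\int\log\{(u-g)q\}\ge E_u.\tag{7}$$
For $u>\max g$, let $q_u=E_u/(u-g)$. Then $\int\log q_u=-x$, and $\int q_u\to e^{-x}$ as $u\to\infty$. If some $q_u$ has mass one, it gives equality. Otherwise all have mass below one. Put the missing mass at a maximizer of $g$ and let $u\downarrow\max g$. ∎

*Proof of Theorem 1.* By separation, $0\in\mathcal C(B)$ if and only if $\Psi(\theta\cdot wB)\ge0$ for all unit $\theta$. Almost surely $\max\theta\cdot wB>0$ for all such $\theta$ [14, Lemma 1]. By Lemma 1 with $a=-\theta/u$, the condition therefore says that (1) is at most $x$. Thus $F_d(x)=P(0\in\mathcal C(B))$.

Now $\mathcal C(B)=\mathcal C(B^\circ)+B(1)$ with independent summands. By (6), the origin is within $y$ of $\partial\mathcal C(B)$ with probability at most $Cy$. Off that event, a compact convex set within Hausdorff distance $y$ of $\mathcal C(B)$ contains $0$ exactly when $\mathcal C(B)$ does. The stated bound follows from (4), (5) and the Gaussian tail of $\|B\|$.

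Mixing $Q$ with a fraction $\eta$ of Lebesgue measure lowers the level $x$ to $(1-\eta)x$ and moves the region by at most $C\eta\|B\|$. The same argument then gives continuity of $F_d$. The bound on $\pi_n$ follows from Lemma 5. ∎

### 5.2. The boundary of the limit region

From now on $w$ is Lipschitz, and all estimates are uniform in $x\in[x_0,x_1]$.

The letter $K\ge1$ denotes a function of $(B,v)$ with $P(K>y)\le Cy^{-c}$, and $K_0$ denotes such a function of $B$ alone. Both may change from line to line. This class is closed under sums, products and positive powers, and it bounds the Hölder norms of $B$ of order below $1/2$. We write $[e]$ for the Hölder seminorm of order $1/3$.

For $\lambda\ge1$, put
$$y_\lambda(t)=\min_{|\theta|=1}\max_{0\le s\le1}\{\theta\cdot(B(s)-B(t))-\lambda|s-t|\},\qquad\Gamma_\lambda=\int y_\lambda^{-3/2}.$$

**Lemma 2.** *For $0<\eta<1$ and $T\le1$,*
$$P\{\exists\text{ unit }\theta:\ \theta\cdot B(s)\le y+\lambda s\text{ for all }s\le T\}\le C_\eta(y\lambda/\sqrt T)^{1-\eta}.\tag{8}$$
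*Moreover, $E\Gamma_\lambda\le C\lambda^2$.*

*Proof.* Restricting to $s\le T/\lambda^2$ and rescaling reduces (8) to the case $\lambda=T=1$. Take a finite $\delta$-net of the sphere, and let $\theta_*$ be a net point within $\delta$ of $\theta$. Then $Y(s)=2(y+s)\theta_*-B(s)$ has $\theta\cdot Y>0$. So it stays in the cone $\{\theta_*\cdot Y>-\delta|Y|\}$ until time 1.

Given $p<1/2$, the exit time of driftless Brownian motion from this cone has a finite $p$th moment once $\delta$ is small [4]. By scaling and Markov's inequality, the driftless probability is at most $Cy^{2p}$. The Cameron–Martin formula and Hölder's inequality restore the drift at an arbitrarily small cost in the exponent.

Applying (8) on both sides of $t$ gives $P(y_\lambda(t)\le y)\le C\{y^2\lambda^2/\sqrt{t(1-t)}\}^{7/8}$. Integration proves the second claim. ∎

Let $\nu_0\in\mathcal M$ correspond to Lebesgue measure. For a continuous path $f$, define:

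- the center $z_0(f)=\int f\,d\nu_0$;
- the boundary point $z(f)=z_0(f)+Rv$ of $\mathcal C(f)$, with $R>0$;
- an outer unit normal $\theta(f)$ at that point;
- a measure $\nu(f)\in\mathcal M$ with $\int f\,d\nu(f)=z(f)$;
- the Jacobian $J(f)=\sigma(S^{d-1})R^{d-1}/(\theta(f)\cdot v)$.

We make measurable choices, which are arbitrary if $z_0(f)$ is not interior. Averaging over $v$ with weight $J$ gives surface integrals.

The argument is omitted when $f=B$. In that case let $Q$ correspond to $\nu$, and put $g=w(B-tz)$ and $g_\theta=\theta\cdot g$.

**Lemma 3.**

*(i) $\mathcal C(B)$ contains the ball of radius $1/K_0$ about $z_0$. In particular, $J\le K_0$.*

*(ii) If a unit vector $\tilde\theta$ has $\tilde\theta\cdot(\tilde z-z)\le y$ for all $\tilde z\in\mathcal C(B)$, then $|\tilde\theta-\theta|\le K\sqrt y$. If $\tilde\nu\in\mathcal M$ has $|\int B\,d\tilde\nu-z|\le y$, then*
$$\Big|\int e\,d(\tilde\nu-\nu)\Big|\le K[e]\,y^{1/16}\quad\text{whenever }e(0)=0.$$

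*(iii) There is $u\ge\max g_\theta$, with $1/K\le u\le C\|B\|$, such that $Q$ is the sum of the density $q=u/(u-g_\theta)$ and a measure on $\mathcal T=\{g_\theta=u\}$. Also $\int(u-g_\theta)^{-3/2}\le K$ and $\int g_\theta^-\,d\nu\ge1/K$.*

*(iv) $\mathcal T\subset[1/K,1-1/K]$. For each $\eta>0$ there is a variable $K_\eta$ of the same class such that*
$$\theta\cdot(B(\tau)-B(t))\ge|t-\tau|^{1/2+\eta}\quad\text{for }\tau\in\mathcal T,\ |t-\tau|\le1/K_\eta.$$
*Also $u-g_\theta(t)\ge|t-\tau|^{2/3}/K$ for $\tau\in\mathcal T$ and $|t-\tau|\le1/K$.*

Thus $\theta$ and $\nu$ are unique, and the points of $\mathcal T$ are $1/K$-separated. We write
$$\nu=p\,dt+\sum_{\tau\in\mathcal T}A_\tau\delta_\tau,\qquad A=\sum_\tau A_\tau.$$
By (4), (i) and (ii), if $\|f-B\|\le y\le1/K$, then
$$|z(f)-z|+|\theta(f)-\theta|+|J(f)-J|\le K\sqrt y,\qquad\Big|\int e\,d(\nu(f)-\nu)\Big|\le K[e]y^{1/16}.\tag{9}$$

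*Proof.* We first show that
$$\int w\,|\tilde\theta\cdot B-\kappa t|\,d\tilde Q\ge1/K_0\quad\text{for all }|\tilde\theta|=1,\ \kappa\in\mathbb R,\ \tilde Q\in\mathcal Q.\tag{10}$$
Fix disjoint closed intervals $I_0,\ldots,I_d$ in $(0,t_*)$. If the integral is at most $y$, then (3) forces $|\tilde\theta\cdot B(t)/t-\kappa|\le Cy$ on half of each $I_j$. Consider the matrix with columns $B(t_j)/t_j-B(t_0)/t_0$, $1\le j\le d$. Its least singular value is then at most $Cy$ for a fraction $2^{-d-1}$ of the points of $\prod I_j$. At each fixed point this has probability $O(y)$, because the matrix is Gaussian and uniformly nondegenerate. Fubini's theorem and Markov's inequality give (10).

(i) For $\tilde Q\in\mathcal Q$, let $\tilde z$ be the corresponding point of $\mathcal C(B)$. Put $\tilde g=w(B-t\tilde z)$ and $V=\int\tilde g\tilde g^{\mathsf T}d\tilde Q$. By (10), the eigenvalues of $V$ lie in $[1/K_0,K_0]$. If $|a|\|\tilde g\|\le1/2$, then $Q_a=(1+a\cdot\tilde g)\tilde Q$ is a probability measure. Its point is $\tilde z+Va/D_{Q_a}$, and
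$$\mathcal I(Q_a)\le\mathcal I(\tilde Q)-a\cdot\int\tilde g+|a|^2\|\tilde g\|^2.\tag{11}$$
When $\tilde Q$ is Lebesgue measure, the first two terms on the right vanish. So $Q_a\in\mathcal Q$ for $|a|\le1/K_0$, and the support function of $\mathcal C(B)-z_0$ is at least $1/K_0$ in every direction.

(ii) Take $\tilde Q=Q$. The vector $\int g=(z_0-z)\int tw$ has length at least $1/K_0$; let $e_*$ be its direction. By (11), $Q_a\in\mathcal Q$ on a ball $|a-se_*|\le s$ with $s\ge1/K_0$. On this ball $\tilde\theta\cdot Va\le Cy$. Maximizing over the ball gives
$$|V\tilde\theta|+e_*\cdot V\tilde\theta\le Ky.$$
So the direction of $V\tilde\theta$ is within $K\sqrt y$ of $-e_*$. The direction of $V\theta$ equals $-e_*$, by the case $y=0$. The first claim follows.

The second claim quantifies the usual convexity argument for uniqueness of Gaussian maximizers; compare [12]. Condition on $v$ and on the part $B^\perp$ of $B$ orthogonal to $v$. For real paths $b$, put
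$$\mathcal R(b)=\sup\Big\{\int b\,d(\nu'-\nu_0):\ \nu'\in\mathcal M,\ \int B^\perp d(\nu'-\nu_0)=0\Big\}.$$
This is convex and bounded by $C\|b\|$. At the Brownian motion $b=v\cdot B$ it is attained by $\nu$. By (i), mixing $\tilde\nu$ with a fraction $K_0y$ of another element of $\mathcal M$ moves its point onto the segment $[z_0,z]$. We may therefore assume that $\tilde\nu$ is feasible and within $Ky$ of optimal.

For dyadic $s$, let $e_{s,i}(t)=(1-|t/s-i|)^+$, $1\le i\le1/s$. Then
$$V_{s,i}:=\mathcal R(b+s^4e_{s,i})+\mathcal R(b-s^4e_{s,i})-2\mathcal R(b)\ge s^4\Big|\int e_{s,i}\,d(\tilde\nu-\nu)\Big|-Ky.$$
The shift $s^4e_{s,i}$ has squared Cameron–Martin norm at most $2s^7$. The sum of the two likelihood ratios, minus 2, thus has $L^2$ norm $O(s^7)$. Hence $EV_{s,i}\le Cs^7$, and the nonnegative series $\sum_s s^{-5}\sum_iV_{s,i}$ has finite mean. Interpolating $e$ by the $e_{s,i}$ gives
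$$\Big|\int e\,d(\tilde\nu-\nu)\Big|\le K[e](s^{1/3}+ys^{-5}).$$
Take $s\asymp y^{3/16}$.

(iii) We have $\int g_\theta\,dQ=\Psi(g_\theta)=0$. By (10), $\int g_\theta^\pm\,dQ\ge1/K$. So the $u$ of Lemma 1 is at least $1/K$. Since $w\ge|g_\theta|/(C\|B\|)$, we also get $\int g_\theta^-d\nu\ge1/K$.

Equality holds throughout (7), with $E_u=u$. This gives the form of $Q$. It also gives $\int\log(1-g_\theta/u)=x$, so that $u\le C\|B\|$.

Because $w$ is Lipschitz,
$$\big|w(t)\,\theta\cdot(B(s)-B(t))-\{g_\theta(s)-g_\theta(t)\}\big|\le C\|B\||s-t|.\tag{12}$$
Therefore $u-g_\theta(t)\ge w(t)y_\lambda(t)$ whenever $\lambda w(t)\ge C\|B\|$. On $\{g_\theta\ge u/2\}$ we have $w\ge1/K$. Hence $\int(u-g_\theta)^{-3/2}\le K(1+\Gamma_\lambda)$ on the event $\{K\le\lambda\}$, and Lemma 2 gives a polynomial tail.

(iv) We may assume $\eta\le1/20$. Work on the event that the variables $K$ above, and the Hölder norm of $B$ of order $1/2-\eta/16$, are at most $\lambda$. By (12), each $\tau\in\mathcal T$ then satisfies
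$$\theta\cdot(B(t)-B(\tau))\le\lambda|t-\tau|,\qquad0\le t\le1.\tag{13}$$
If $\tau$ is within $s$ of an endpoint, then $y_\lambda\le2\lambda s^{1/3}$ at that endpoint. So (8) gives the first claim.

Suppose the growth bound fails at some $t>\tau$; the other side is symmetric. Let $2s\le t-\tau\le4s$, with $s$ dyadic and $s\le\lambda^{-C_\eta}$. Then $\tau\in I_1=[is,(i+1)s]$ and $t\in I_2=[(i+2)s,(i+5)s]$ for some $i$. On $I=[is,(i+5)s]$, the oscillation of $B$ is at most $s^{1/2-\eta/8}$. Two events must then occur.

First, by (13), the paths leaving $I$ to the left and to the right both satisfy the event in (8), with $y=2s^{1/2-\eta/8}$ and $T=1/(2\lambda)$. This has probability at most $C\lambda^3s^{1-\eta/2}$.

Second, let $B^I$ be $B$ with its increments on $I$ set to zero. By (9), $|\theta(B^I)-\theta|\le\lambda s^{0.24}$. Together with (13), this shows that the maxima of $\theta(B^I)\cdot B$ over $I_1$ and $I_2$ differ by at most $Cs^{1/2+\eta}$. Given $v$ and all increments outside the gap between $I_1$ and $I_2$, this has probability at most $Cs^\eta$.

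Summing over $i$ and over dyadic $s\le s_0$ gives probability at most $C\lambda^3s_0^{\eta/2}$. Choose $\lambda$ to be a small power of $1/s_0$. The last claim follows from (12). ∎

### 5.3. Linearization

Let $f=B+n^{-1/2}\Delta$ be a bounded path and let $r\asymp n^{-3/5}$. Put
$$Z_\theta(t)=\sqrt n\Big\{\sup_{|s-t|\le r}\theta\cdot f(s)-\sup_{|s-t|\le r}\theta\cdot B(s)\Big\}.$$
Let $\tilde z$ be the boundary point of $\mathcal C(f)$ on the ray $z_0+\mathbb R_+v$.

**Lemma 4.** *There are $K$ and $c>0$ such that, for large $n$, if $K\le n^c$ and $\|\Delta\|\le n^c$, then*
$$\sqrt n\,\theta\cdot(\tilde z-z)=\int\theta\cdot\Delta\,p+\sum_{\tau\in\mathcal T}A_\tau Z_\theta(\tau)+O(n^{-c}).$$

*Proof.* Put $\tilde g=w(f-t\tilde z)$ and
$$\xi(t)=\theta\cdot\{f(t)-B(t)-t(\tilde z-z)\},\qquad\xi_\tau=n^{-1/2}Z_\theta(\tau)-\tau\,\theta\cdot(\tilde z-z).$$
By (4) and Lemma 3(i), $|\tilde z-z|$, $\|\xi\|$ and $|\xi_\tau|$ are at most $\epsilon=Kn^{-1/2}(1+\|\Delta\|)$. Let $\Theta=\int\xi p+\sum A_\tau\xi_\tau$. Since $\int t\,d\nu=1$, it suffices to show that
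$$|\Theta|\le K(r+\epsilon^{1/2}r^{0.49}+\epsilon^{17/16}).\tag{14}$$

*Upper bound.* Move each atom $\tau$ of $Q$ to a point of $[\tau-r,\tau+r]$ where $\theta\cdot f$ is within $r$ of its supremum over that interval. Call the result $\hat Q\in\mathcal Q$, and let $Y=\int\tilde g\,d\hat Q$. We have $\int g\,dQ=0$, and $\tau$ maximizes $\theta\cdot B$ on the interval by Lemma 3(iv). Hence
$$\theta\cdot Y=D_Q\Theta+O(Kr),\qquad|Y|\le K(\epsilon+r^{0.49}).$$
An outer normal $\tilde\theta$ of $\mathcal C(f)$ at $\tilde z$ has $\tilde\theta\cdot Y\le0$. Lemma 3(ii) gives $|\tilde\theta-\theta|\le K\sqrt\epsilon$. This bounds $\Theta$ from above.

*Lower bound.* Choose $b_1$ with $|b_1|\le\epsilon$, Lipschitz constant at most $K\epsilon$, and $b_1(0)=0$. Require that $b_1=\xi_\tau$ on each $[\tau-r,\tau+r]$, and that $b_1=\epsilon$ outside the $1/K$-neighborhood of $\mathcal T\cup\{0\}$.

Put $b=b_1+\kappa g_\theta^-$, with $\kappa$ chosen so that $\int(\xi-b)p=0$. By Lemma 3(iii), $|\kappa|+[b]\le K\epsilon$. Also $\int b\,d\nu=\Theta$.

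Let $\hat g=\theta\cdot\tilde g-wb=g_\theta+w(\xi-b)$. Then $\hat g\le u+Kr$ everywhere:

- Within $r$ of $\tau$, this follows from the definition of $\xi_\tau$.
- For $r<|t-\tau|\le1/K$, we have $u-g_\theta\ge r^{2/3}/K$, which exceeds $K\epsilon$.
- Near $0$, and wherever $g_\theta<0$, we have $g_\theta\le u/2$.
- Elsewhere $\xi\le b$.

Set $\hat u=u+Kr+r$ and $\psi=(\hat u-\hat g)/(u-g_\theta)-1$. Then $|\psi|\le K\epsilon/(u-g_\theta)$. Also $\int\psi\ge0$, because $\int(\hat g-g_\theta)q=0$. Where $\psi<-1/2$, we have $u-g_\theta\le K\epsilon$ and hence $1+\psi\ge1/n$. So $\psi-\log(1+\psi)\le C|\psi|^{3/2}\log n$ almost everywhere. Lemmas 1 and 3(iii) give
$$\Psi(\hat g)\le\hat u-u\exp\int\log(1+\psi)\le\hat u-u+u\int\{\psi-\log(1+\psi)\}\le K(r+\epsilon^{3/2}\log n).$$

Finally, take $\tilde Q\in\mathcal Q$ whose measure $\tilde\nu$ has $|\int f\,d\tilde\nu-\tilde z|\le r$. Then
$$-Cr\le\int\theta\cdot\tilde g\,d\tilde Q\le\Psi(\hat g)+D_{\tilde Q}\int b\,d\tilde\nu.$$
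By Lemma 3(ii), $\int b\,d\tilde\nu=\Theta+O(K\epsilon^{17/16})$. This proves (14). ∎

### 5.4. Coupling and local averaging

Call a sequence of random variables *tame* if each of its $L^q$ norms is $O(n^\epsilon)$ for every $\epsilon>0$. A tame variable exceeds a suitable deterministic level $n^{o(1)}$ with probability smaller than any power of $1/n$. Call a number *negligible* if it is $O(n^{-\gamma})$ for some $\gamma>0$.

Take $m\asymp\log^2n$. By (A.3) and interpolation, replacing $X_t$ by $X_t^{(m)}$ changes $W_n$ by $O(n^{-2})$ in every $L^q$. We make this replacement throughout.

**Lemma 5.** *There is a coupling in which $\sqrt n\|W_n-B\|$ is tame.*

*Proof.* We follow the conditioning and regrouping method of [2, 11], keeping track of moments. The tool is the following case of Zaitsev's theorem [18, Theorem 3 and Section 3]. Take at most $n$ independent centered vectors, bounded by $M\ge1$, with covariance eigenvalues in $[1/2,2]$. They can be coupled with independent Gaussian vectors having the same covariances so that the largest difference $D$ of partial sums satisfies $Ee^{cD/M}\le Cn^C$.

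Fix a small $\epsilon$, truncate the series at $n^\epsilon$ and recenter. In each $L^q$ the change is smaller than any power of $1/n$. Let $T_j$ be the sums over consecutive stretches of length $N=\lceil n^{3\epsilon}\rceil$. Let $\mathbf e_j$ be the last $m$ innovations of stretch $j$.

Given all the $\mathbf e_j$, the $T_j$ are independent. Their conditional means have the form $a_1(\mathbf e_{j-1})+a_2(\mathbf e_j)$, with $a_i=O(mn^\epsilon)$. Their conditional covariances have the form $V_1(\mathbf e_{j-1})+V_2(\mathbf e_j)$, with $V_i=NI/2+O(m^2n^{2\epsilon})$. Take independent vectors $s_j,s_j'$ of random signs and put
$$T_j^*=a_1(\mathbf e_{j-1})+V_1(\mathbf e_{j-1})^{1/2}s_{j-1}+a_2(\mathbf e_j)+V_2(\mathbf e_j)^{1/2}s_j'.$$
These are conditionally independent, with the same conditional means and covariances as the $T_j$. After centering and dividing by $\sqrt N$, Zaitsev's theorem couples both sequences conditionally to one Gaussian sequence.

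Regrouped according to $\mathbf e_j$, the partial sums of the $T_j^*$ are i.i.d. sums plus two boundary terms. The i.i.d. summands have covariance $N$ times the long-run covariance of the truncated series, which is $N(I+O(n^{-2}))$. A third application couples them to Brownian motion. The total error, including times inside the stretches, is $O(n^{5\epsilon})$ in every $L^q$. Let $\epsilon$ decrease to zero slowly with $n$. ∎

We use three further time scales:
$$h\asymp n^{-\beta},\qquad h_1\asymp h^{C_1},\qquad h_2\asymp h^{c_2}.$$
Here $C_1$ is large, $c_2$ is small, and $\beta$ is then chosen small. Exponents written $c$ do not depend on these choices.

Fix a power of two $n_0$ with $n_0\le n\le2n_0$. The lengths $m,nr,nh,nh_1,nh_2$ are taken to be powers of two. They and all other tuning choices below depend on $n_0$ only.

The intervals $[jh,(j+1)h]$ are called blocks. Call a pair $(B,\Delta)$ of paths on $\mathbb R$, with $\Delta(0)=0$, *admissible* if there are i.i.d. variables $\Xi_j$ such that:

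- the increments of the Brownian motion $B$ on block $j$ are a fixed function of $\Xi_j$;
- the increments of $\Delta$ on block $j$ are a fixed function of $(\Xi_{j-1},\Xi_j)$, are centered, and have a tame supremum.

Let $\bar\Delta$ interpolate $\Delta$ linearly on the grid $h\mathbb Z$, and put $L_\theta(t)=Z_\theta(t)-\theta\cdot\bar\Delta(t)$. Over $[0,1]$, the variables $\|\Delta-\bar\Delta\|$, $\sup_\theta\|L_\theta\|$ and $h\operatorname{Lip}(\bar\Delta)$ are tame.

We need the following description of Brownian motion near its maximum. By Denisov [5], the maximizer $\tau$ on $[0,1]$ is arcsine distributed, and the rescaled paths on its two sides are independent meanders, independent of $\tau$. By Imhof [8], the meander has density $\sqrt{\pi/2}/R(1)$ with respect to the three-dimensional Bessel process $R$. So let $P_0$ make $\tau$ uniform and the two drops $R^\pm$ from the maximum independent Bessel processes. The true law then has $P_0$-density
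$$\mathcal Z=\{2R^-(\tau)R^+(1-\tau)\}^{-1},\qquad E_0\mathcal Z^{3/2}<\infty.\tag{15}$$

**Lemma 6.** *For an admissible pair and a fixed unit vector $\theta_*$, there is a number $\varrho(\theta_*)$ of size at most $n^{o(1)}$ with the following property. Let $I\subset[0,1]$ be an interval of length $2h_2$ made of blocks, and let $\tau_I$ maximize $\theta_*\cdot B$ on $I$. Let $G$ be a functional, possibly depending on $v$, with $|G|\le1$ and $|G(f)-G(B)|\le K\|f-B\|^{1/16}$ for all continuous $f$. Then*
$$|E\{G(B)L_{\theta_*}(\tau_I)\}-\varrho(\theta_*)EG(B)|\le n^{o(1)}(h/h_2)^c.$$

*Proof.* Truncate $L_{\theta_*}$ at a level $n^{o(1)}$, at cost $O(1/n)$. Given $B$, the $\Xi_j$ are independent, and the law of each depends only on the increments of $B$ on its own block. So $E\{L_{\theta_*}(t)\mid B\}$ is a fixed function of $t\bmod h$ and of the increments of $B$ within $3h$ of $t$.

Rescale $I$ to $[0,1]$, so that blocks have length $s=h/(2h_2)$. Under $P_0$, encode the path on the two sides of $\tau$ by independent Brownian motions $V^\pm$ in $\mathbb R^{d+2}$. The norm of three coordinates gives $R^\pm$, and the remaining coordinates give the part orthogonal to $\theta_*$.

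The time $\tau$ is within $3s$ of an endpoint with probability $O(\sqrt s)$. Otherwise the conditional expectation at $\tau$ is a function $\psi$ of
$$\mathcal D=(\tau-\tilde\tau,\ V^\pm|_{[0,3s]}),\qquad\tilde\tau=s\lfloor\tau/s\rfloor.$$

Build $\tilde B$ and $\tilde{\mathcal Z}$ from $\tilde\tau$ and $V^\pm(3s+\cdot)-V^\pm(3s)$, keeping the increments outside $I$. Under $P_0$ they are independent of $\mathcal D$. Hölder continuity of $V^\pm$ gives $\|\tilde B-B\|=O(s^{1/3})$ in every $L^q$, under either law. Hence $E|G(B)-G(\tilde B)|\le Cs^c$. By (15) and the same continuity,
$$E_0|\mathcal Z-\min(\tilde{\mathcal Z},y)|\le C(y^{-1/2}+y^2s^{1/3}).$$
Take $y=s^{-2/15}$. Then $\mathcal ZG(B)$ is within $Cs^c$ in $L^1(P_0)$ of a variable independent of $\mathcal D$. The claim follows with $\varrho(\theta_*)=E_0\psi(\mathcal D)$. ∎

Let $\phi$ be radial and supported in the unit ball, with $|\phi|\le1$ and Lipschitz constant at most one. Put
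$$\Lambda(f)=\int_{\mathcal C(f)}\phi,\qquad\Omega=\phi(z)J.$$
The functional $\Lambda$ is even, and it is Lipschitz by (4) and (6). The boundary of a convex set has bounded area inside the unit ball, so $E(|\Omega|\mid B)\le C$. Splitting according to the size of $K_0\ge J$ gives, for every event $\mathcal E$,
$$E(|\Omega|1_{\mathcal E})\le CP(\mathcal E)^c.\tag{16}$$
We use (16) repeatedly to discard unlikely events.

We also need the even Lipschitz functional $\Lambda^*(f)=E_v\sup_{0\le t\le1}v\cdot f(t)$, where $E_v$ averages over $v$ alone.

**Lemma 7.** *For each admissible pair there is a number $\bar\varrho$ such that, up to an error that is negligible uniformly in $\phi$,*
$$\sqrt n\,E\{\Lambda(B+n^{-1/2}\Delta)-\Lambda(B)\}=E\Big(\Omega\int\theta\cdot\bar\Delta\,d\nu\Big)+\bar\varrho\,E(\Omega A).\tag{17}$$
*The formula holds for $\Lambda^*$ with the same $\bar\varrho$. In that case $\Omega=A=1$, $\theta=v$, and $\nu$ is the point mass at the maximizer of $v\cdot B$.*

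*Proof. Step 1: linearization.* Suppose $K_0$ and $\|\Delta\|$ are below a sufficiently small power of $n$. Then $\sqrt n|\tilde z-z|\le K_0\|\Delta\|$, and polar coordinates about $z_0$ give
$$\Lambda(f)-\Lambda(B)=E_v\{\Omega\,\theta\cdot(\tilde z-z)\}+O(K_0\|\Delta\|^2/n).$$
Apply Lemma 4. Use (16) for the directions $v$ where it does not apply, and the Lipschitz property of $\Lambda$ where the supposition fails. Up to an error $n^{-c}/h$, the left side of (17) equals
$$E\Big[\Omega\Big\{\int\theta\cdot\bar\Delta\,d\nu+\int\theta\cdot(\Delta-\bar\Delta)\,p+\sum_\tau A_\tau L_\theta(\tau)\Big\}\Big].$$
The last two terms in braces have tame bounds that are free of $v$.

*Step 2: the middle term is negligible.* Let $p_s=wu/\{D_Q\max(u-g_\theta,s)\}$. Lemma 3(iii) gives $\int|p-p_s|\le K\sqrt s$ and $\|p_s\|+[p_s]\le Ks^{-2}$. Partition $[0,1]$ into intervals $I$ of length of order $h^{1/4}$. Then
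$$\Big|\int(\Delta-\bar\Delta)p\Big|\le K\|\Delta-\bar\Delta\|(\sqrt s+s^{-2}h^{1/12})+Ks^{-2}\sum_I\Big|\int_I(\Delta-\bar\Delta)\Big|.$$
The contributions of the blocks are centered and 1-dependent, so the sum has mean at most $n^{o(1)}h^{1/4}$. Take $s=h^{1/30}$ and use (16).

*Step 3: discretizing the last term.* Let $e_i$ be the tent functions of half-width $h_2$ centered at $ih_2$, with supports $I_i\subset[0,1]$. Take a partition of unity $\chi_j$ on the sphere with $O(h_2^{1-d})$ members. Each $\chi_j$ has Lipschitz constant at most $C/h_2$ and is supported within $h_2$ of a unit vector $\theta_j$. Let $\tau_{ij}$ maximize $\theta_j\cdot B$ on $I_i$.

Put $\eta=\beta c_2/8$, so that $h_2\asymp n^{-8\eta}$, and let $r_0=n^{-1+4\eta}$. Off an event of negligible probability, the following are at most $n^{\eta/10}$: the variables $K$ and $K_\eta$, the Hölder norm of $B$ of order $1/2-\eta$, and the tame variables listed above. Work off that event.

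Suppose $\tau\in\mathcal T$ and $e_i(\tau)\chi_j(\theta)>0$. For $\theta'\in\{\theta,\theta_j\}$ and $r_0\le|t-\tau|\le2h_2$, Lemma 3(iv) gives
$$\theta'\cdot(B(\tau)-B(t))\ge\tfrac12|t-\tau|^{1/2+\eta}\ge\tfrac12n^{-1/2+\eta}.$$
This exceeds the oscillation of $f-B$ over distances up to $h$. Hence $|\tau_{ij}-\tau|\le r_0$, and all suprema in $L_\theta(\tau)$ and $L_{\theta_j}(\tau_{ij})$ may be restricted to $[\tau-r_0,\tau+r_0]$. There $B$ and $f$ oscillate by at most $Cn^{-1/2+4\eta}$, and $\bar\Delta$ by at most $Cr_0n^\eta/h$. Therefore
$$|L_\theta(\tau)-L_{\theta_j}(\tau_{ij})|\le Ch_2n^{4\eta}\le C\sqrt{h_2}.$$

Put $a_i=(\int e_i\,d\nu-h_2^{1/4})^+$. Hölder's inequality gives $\int e_ip\le Kh_2^{1/3}\le h_2^{1/4}$. So $a_i=0$ unless $I_i$ contains a point $\tau\in\mathcal T$. That point is then unique, and $|a_i-A_\tau e_i(\tau)|\le h_2^{1/4}$. There are at most $K$ such points, and $\sum a_i\le C$ holds on every event.

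By (16), we may therefore replace $E\{\Omega\sum A_\tau L_\theta(\tau)\}$, at negligible cost, by
$$\sum_{i,j}E\{G_{ij}L_{\theta_j}(\tau_{ij})\},\qquad G_{ij}=\phi(z)\min(J,h_2^{-1})\,a_i\,\chi_j(\theta).$$

*Step 4: averaging.* By (9), Lemma 6 applies to $h_2^2G_{ij}/C$. The total error is at most $n^{o(1)}h_2^{-d-2}(h/h_2)^c$, which is negligible for small $c_2$. Undoing the truncations leaves
$$E\Big\{\Omega A\sum_j\chi_j(\theta)\varrho(\theta_j)\Big\}.$$
An orthogonal map applied to both $B$ and $v$ preserves their law and $\Omega A$, and it acts on $\theta$ in the same way. So (17) holds, with $\bar\varrho$ the spherical average of $\sum_j\chi_j\varrho(\theta_j)$.

*Step 5: the functional $\Lambda^*$.* The Bessel process satisfies $P(\inf_{t\ge s}R(t)\le y)\le Cy/\sqrt s$. Summing over dyadic $s$ and using (15) gives, for every $\eta>0$,
$$v\cdot(B(\tau)-B(t))\ge|t-\tau|^{1/2+\eta}/K_\eta\quad\text{on all of }[0,1].$$
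Also $\min(\tau,1-\tau)\ge1/K$. These bounds give Lemma 3(iv), and (9) for $\nu$. They also give $\sqrt n(\sup v\cdot f-\sup v\cdot B)=Z_v(\tau)$ under the conditions of Lemma 4. Steps 3 and 4 now apply unchanged. ∎

### 5.5. Expansion for smooth averages

**Lemma 8.** *Theorem 2(i) holds. Moreover, uniformly in $\phi$,*
$$\sqrt n\,E\{\Lambda(W_n)-\Lambda(B)\}=-\rho\,E(\Omega A)+O(n^{-\gamma}).$$

*Proof. Step 1: two admissible pairs.* Apply Lemma 5 on one block. Retain the joint law of that block's innovations and Brownian increments, and concatenate i.i.d. copies. Earlier innovations affect only the first $m$ summands of a block. So $(B,\Delta)$ is admissible for $\Delta=\sqrt n(W_n-B)$.

Let $\Pi$ be linear interpolation on $h_1\mathbb Z$, and let $B^*$ be an independent Brownian motion. With $\varsigma\asymp h_1$ and $a=(1-\varsigma^2)^{1/2}$, define
$$\mathcal Sf=a\Pi f+\varsigma\Pi B^*+(B^*-\Pi B^*).$$
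Then $\mathcal SB$ is a standard Brownian motion, and $\mathcal SW_n=\mathcal SB+n^{-1/2}a\Pi\Delta$. The pair $(\mathcal SB,a\Pi\Delta)$ is admissible, with block interpolation $a\bar\Delta$.

Apply (17) to both pairs. The variable $\|\mathcal SB-B\|/\sqrt{h_1}$ is tame. By (9) and (16), the two first terms differ by at most $n^{o(1)}h_1^c/h$, which is negligible for large $C_1$. Subtracting gives
$$\sqrt n\,E\{\Lambda(W_n)-\Lambda(\mathcal SW_n)\}=\varrho_*E(\Omega A)+O(n^{-\gamma}).\tag{18}$$
The same holds for $\Lambda^*$, with the same number $\varrho_*$. The local variables that define $\varrho_*$ do not involve $n$ when time is measured in observations. So $\varrho_*$ depends on $n$ only through $n_0$.

*Step 2: the smoothed process has no $n^{-1/2}$ term.* We use Lindeberg's replacement method. Split the $h_1$-cells covering $[0,1]$ into $k\asymp n^{1/8}$ equal pieces in all. Averaging over $B^*$ turns $\Lambda(\mathcal Sf)$ into an even function $\Phi(y_1,\ldots,y_k)$ of the increments of $f$ over the pieces. Each cell increment is smoothed by Gaussian noise with standard deviation of order $h_1^{3/2}$. So the partial derivatives of $\Phi$ of orders one to four are at most $M=Ch_1^{-5}$.

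For $f=W_n$, write $y=y^0+y^1+y^2$. In each piece, $y^0$ collects the first $m$ summands, and $y^1$ collects the next $m$ and the last $m$. The vector $y^0$ is centered and independent of $y^2$, so $E\{\nabla\Phi(y^2)\cdot y^0\}=0$. Deleting $y^0$ therefore changes $E\Phi$ by at most $Mk^2n^{-1+o(1)}$.

The vectors $Y_i=y_i^1+y_i^2$ are independent. By Lemma 5, couple them independently to Brownian increments $Y_i'$ over the pieces, with $\sqrt n|Y_i-Y_i'|$ tame. Replace the $Y_i$ one at a time, expanding to third order in the $i$th argument about zero. The terms are as follows.

- The linear terms vanish.
- The covariances differ by $O(m/n)$.
- The third moments differ by at most $n^{-1/2+o(1)}/k$. Their coefficients are $O(Mk^{-1/2})$, because $E\,\partial_i^3\Phi(Y')=0$ by evenness.
- The remainder has gradient $O(M|y_i|^3)$, so it contributes at most $Mn^{-1/2+o(1)}k^{-3/2}$.

Summing gives
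$$|E\Lambda(\mathcal SW_n)-E\Lambda(B)|\le Mn^{-9/16+o(1)},$$
and likewise for $\Lambda^*$. For small $\beta$ we may thus replace $\mathcal SW_n$ by $B$ in (18).

*Step 3: the constant.* For $\Lambda^*$, formula (18) now reads $-\rho_n=\varrho_*+O(n^{-\gamma})$, for all $n\in[n_0,2n_0]$. Hence $|\rho_n-\rho_{n_0}|\le Cn_0^{-\gamma}$ on this range, endpoints included. Summing over dyadic $n_0$ proves Theorem 2(i), and $\varrho_*=-\rho+O(n^{-\gamma})$. ∎

### 5.6. Proofs of Theorem 2 and the corollaries

*Proof of Theorem 2(ii).* It remains to remove the smoothing by $\phi$. Let $\mathcal C_n^y$ be the region computed after adding $n^{-1/2}\Upsilon^{-1}y$ to each of the at most $n+m$ relevant vectors $N_t$. By the Gaussian likelihood ratio formula, the probability of any event determined by $\mathcal C_n^y$ is a smooth function of $y$. Its derivatives of each order are bounded uniformly in $n$ and in the event.

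The changes in the observations form a stationary $m$-dependent sequence. Shifting one coordinate at a time and using (A.4) bounds their $L^q$ norms by $C_qm|y|n^{-1/2}$, for $|y|\le1$. Expanding the likelihood ratio shows that their mean is $n^{-1/2}y+O(m|y|/n)$. Thus $d_H(\mathcal C_n^y,\mathcal C_n+y)$ is at most $n^{-1/2}|y|$ times a tame variable, apart from the $O(n^{-2})$ replacement error.

Put $\delta=n^{-\gamma_1}$ for a small $\gamma_1>0$, and let $\epsilon=(\delta/n)^{1/2}$. Uniformly for $|y|\le2\delta$,
$$P\{d_H(\mathcal C_n^y,\mathcal C_n+y)>\epsilon\}=O(1/n).\tag{19}$$

For $s\in\{-1,1\}^d$, let $T_s(\mathcal C)=\min_{z\in\mathcal C}\max_is_iz_i$. This is 1-Lipschitz for $d_H$, and $T_s(\mathcal C+ts)=T_s(\mathcal C)+t$. For $|y|\le\delta$, (19) and smoothness in $y$ give
$$\begin{aligned}P\{T_s(\mathcal C_n+y)\le\epsilon\}&\le P\{T_s(\mathcal C_n^{y-4\epsilon s})\le-2\epsilon\}+O(1/n)\\&\le P\{T_s(\mathcal C_n^{y+\epsilon s})\le-2\epsilon\}+O(\epsilon)\\&\le P\{T_s(\mathcal C_n+y)\le-2\epsilon\}+O(\epsilon).\end{aligned}$$
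So $P\{|T_s(\mathcal C_n+y)|\le\epsilon\}=O(\epsilon)$.

If the origin is within $\epsilon$ of a boundary point of a convex set $\mathcal C$, then $|T_s(\mathcal C)|\le\epsilon$, where $s$ is a sign vector of an inner normal at that point. With (19), this yields
$$P(0\in\mathcal C_n+y)=P(0\in\mathcal C_n^y)+O(\epsilon),\qquad|y|\le\delta.$$

Take a smooth radial kernel on the unit ball with integral one and vanishing moments of orders $1,\ldots,k-1$. Let $\phi_\delta$ be its rescaling to radius $\delta$. A Taylor expansion of $P(0\in\mathcal C_n^y)$ gives
$$P(0\in\mathcal C_n)=E\int_{\mathcal C_n}\phi_\delta+O(\epsilon+\delta^k).$$
Similarly, $F_d(x)=E\int_{\mathcal C(B)}\phi_\delta+O(\delta^k)$. Apply (5) and Lemma 8 to a constant multiple of $\delta^{d+1}\phi_\delta$. Independence of $B^\circ$ and $B(1)$ gives
$$E\int_{\partial\mathcal C(B)}\phi_\delta A\,d\sigma=E\int_{\partial\mathcal C(B^\circ)}(\phi_\delta*\varphi_d)A\,d\sigma=H_d(x)+O(\delta).$$
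The remainder in the expansion is therefore $O(\epsilon+\delta^k+\delta^{-d-1}n^{-1/2-\gamma})$. Choose $\gamma_1=\gamma/(2d+2)$ and $k>1/\gamma_1$. ∎

*Proof of Theorem 2(iii).* Fix $t_0\in(0,t_*)$, let $I=[t_0,t_0+s]$, and put $\hat B(t)=s^{-1/2}\{B(t_0+st)-B(t_0)\}$. Consider the event on which:

- $\|\hat B\|\le3$, and the convex hull of $\hat B$ contains the ball of radius 2 about the origin;
- $|\hat B(1)|\le\kappa/2$ and $\Gamma_1(\hat B)\le C_\kappa$;
- $|B|\le\kappa\sqrt s$ off $I$.

For each small $\kappa$, this event has positive probability for a suitable $C_\kappa$ that does not depend on $s$. This follows from the support theorem, Lemma 2 and independence of increments.

On this event $u\le C\sqrt s$. For small $s$, (12) gives $u-g_\theta(t_0+st)\ge c\sqrt s\,y_1(t)$, where $y_1$ is computed from $\hat B$. Hence $\int_Ip\le C_\kappa's$, and
$$\theta\cdot z=\int\theta\cdot B\,d\nu\le(C\kappa+4C_\kappa's+4A)\sqrt s.$$
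On the other hand, some $t_1\in I$ has $\theta\cdot B(t_1)\ge\sqrt s$. The measure $e^{-x}dt+(1-e^{-x})\delta_{t_1}$ lies in $\mathcal Q$, so
$$\theta\cdot z\ge(c-C\kappa-Cs)\sqrt s.$$
Choose $\kappa$ small, and then $s$ small. It follows that $A\ge c/8$ for almost every $v$, and so $H_d(x)>0$.

For continuity, take i.i.d. normal data. Then $P(\ell_n(0)\le x)$ is continuous in $x$, by the argument used for $F_d$. Also $\rho\ne0$, by the computation below. Part (ii) exhibits $H_d$ as a locally uniform limit of continuous functions. ∎

*Proof of Corollary 1.* Kac's formula [10] states that
$$E\max_{0\le k\le n}v\cdot S_k=\sum_{k=1}^n\frac{E(v\cdot S_k)^+}{k}.$$
For normal data the summands are $(2\pi k)^{-1/2}$, which gives the stated value.

In general we take Abel means; integrals of the resulting type appear in [16]. Let $\psi_v$ be the characteristic function of $v\cdot S_1$ given $v$. Use the symmetry of $v$ and the identities
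$$|y|=\frac2\pi\int_0^\infty\frac{1-\cos ty}{t^2}\,dt,\qquad\int_0^\infty\frac{\log(1+a^2t^2)}{t^2}\,dt=\pi|a|.$$
Since $(1-s)\sum_ns^n\sqrt{2n/\pi}=\{2(1-s)\}^{-1/2}+o(1)$, we obtain
$$\rho=\lim_{s\uparrow1}(1-s)\sum_ns^n\rho_n=\lim_{s\uparrow1}\frac1\pi E_v\int_0^\infty\log\frac{1-s+st^2/2}{|1-s\psi_v(t)|}\,\frac{dt}{t^2}.$$
The integrand is nonnegative, because $|1-\psi_v(t)|\le t^2/2$. Its limit is positive for $t>2$. Fatou's lemma gives $\rho>0$. ∎

*Proof of Corollary 2.* Rosenthal's inequality for the $m$-dependent approximation shows that $\sqrt n\,\bar X$ and $\sqrt n(\hat\Sigma-I)$ are tame. It also shows that the average of the stretch maxima differs from its mean by $kn^{-1/2}$ times a tame variable. Centering at $\bar X$ changes this average by at most $k|\bar X|$. With Theorem 2(i), we get $P(|\hat\rho-\rho|>n^{-\gamma})=O(1/n)$ for some $\gamma>0$.

Let $x_n^\pm$ be defined like $\hat x$, with $\rho\pm n^{-\gamma}$ in place of $\hat\rho$. Since $H_d>0$, we have $x_n^-\le\hat x\le x_n^+$ with probability $1-O(1/n)$. By continuity, the defining inequality is an equality at $x_n^\pm$ for large $n$. Theorem 2(ii) then gives $P(\ell_n(\mu_0)\le x_n^\pm)=1-\alpha+O(n^{-1/2-\gamma})$. ∎
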